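\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\ax}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\df}[1]{{\bf #1}}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Time dilation in spaceships that turn]{A logical analysis of gravitational time dilation in spaceships that turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational time dilation is known to follow from the first-order theory \ax{AccRel} for spaceships that move along a fixed line. We remove this restriction. Clocks behind the pilot always run slow. For clocks ahead of the pilot there is a critical angle, about $62.2^\circ$, between the acceleration and the direction of the clock. Below this angle \ax{AccRel} proves that they run fast, and above it there are counter-models. We also give optimal bounds on the rates.
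\end{abstract}

\maketitle

\section{Introduction}

One purpose of axiomatizing relativity in First-Order Logic (FOL) is to find out which assumptions a prediction really needs. This paper examines the assumptions behind Gravitational Time Dilation (GTD). Through the equivalence principle, GTD becomes the claim that the rear clocks of an accelerated spaceship are slower than its front clocks.

Madar\'asz, N\'emeti and Sz\'ekely \cite{MNS} proved this claim from their axiom system \ax{AccRel}; see also \cite{FOL} and \cite[Ch.~8]{thesis}. They allow the size of the acceleration to vary, but not its direction: all the world-lines of their spaceships lie in one timelike plane. We ask what happens without this coplanarity assumption.

The answer differs for the two ends of the ship. A clock behind the pilot is slow for every motion of the pilot (Theorem~\ref{thm-rear}). A clock ahead of the pilot can be slow, even if it keeps its distance and does not move sideways. We find the exact angle at which this becomes possible, and show that \ax{AccRel} proves GTD up to that angle (Theorem~\ref{thm-front}). The angle is the same for radar distance and for Minkowski distance. Both results come from two-sided estimates of clock rates (Theorems~\ref{thm-bounds} and~\ref{thm-real}).

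Some ingredients are known over the real numbers. For coplanar motion, Minguzzi \cite{Min1} expressed the radar rate as the exponential of an integral of the acceleration. Our bounds reduce to his formula in that case. For general motion, Pauri and Vallisneri \cite{PV} computed the gradient of radar time from the two light rays, and the rate by Minkowski simultaneity is classical \cite{MTW}. Lemma~\ref{lem-rate} is a FOL version of these two facts. The idea of singling out one radial component of the acceleration appears in Minguzzi's work on differential aging \cite{Min2}. Han \cite{Han} records a helical example in which a two-way Doppler ratio differs from the integrated acceleration. As far as we know, the bounds for non-coplanar motion and the critical angle are new, even over the reals.

Terms are set in boldface where they are defined, and ``iff'' means ``if and only if.''

\section{The first-order axiom system}

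We use the language and axioms of \cite[\S 2]{MNS} unchanged, in spacetime dimension $d\ge3$. The language speaks of bodies, observers, inertial observers, photons and quantities. The quantities form an ordered field $\Q$ in which positive elements have square roots. A world-view relation tells which bodies an observer finds at a point of $\Q^d$, and the set of these bodies is an \df{event}. The axioms of $\ax{AccRel}_d$ say the following.

\begin{description}
\item[\ax{AxSelf^-}] Within its coordinate domain, an observer finds itself exactly on the time axis.
\item[\ax{AxPh_0}] An inertial observer finds a common photon at two points iff their spatial distance equals their time difference.
\item[\ax{AxEv}] All inertial observers coordinatize the same events.
\item[\ax{AxSimDist}] Two inertial observers agree on the distance of events that are simultaneous for both.
\item[\ax{AxEvTr}] An observer coordinatizes every event it takes part in.
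\item[\ax{AxSelf^+}] The instants of an observer's life form a connected set.
\item[\ax{AxAcc}] At each event of an observer's life, its coordinates agree to first order with those of some inertial observer.
\item[\ax{IND}] Each nonempty bounded subset of $\Q$ that is definable with parameters has a supremum.
\end{description}

Write $p_\tau$ and $p_\sigma$ for the time and space components of $p\in\Q^d$. A dot denotes the \df{Minkowski product} $p\cdot p'=p_1p'_1-p_2p_2'-\dots-p_dp'_d$. If $X$ is spacelike or zero, put $\|X\|=\sqrt{-X\cdot X}$. We use these consequences of $\ax{AccRel}_d$.

\begin{itemize}
\item[(F1)] The coordinates of inertial observers are related by Poincar\'e transformations \cite[Thm.~4.3]{MNS}.
\item[(F2)] In inertial coordinates, the world-line of an observer, parametrized by its own time, is a definable differentiable curve with connected domain and unit timelike derivative. It is called the \df{life-curve} \cite[Props.~4.4, 4.5, Lemma~4.20]{MNS}.
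\item[(F3)] The chords of a definable timelike curve are timelike \cite[Lemma~4.10]{MNS}.
\item[(F4)] Bolzano's theorem and the mean value theorem hold for definable functions \cite[\S 5]{MNS}. In particular, $\Q$ is real closed.
\end{itemize}

We fix one inertial observer and work in its coordinates. By (F1), the choice does not matter.

\section{Gravitational time dilation without coplanarity}\label{sec-thm}

The \df{pilot} is an observer $k$ whose life-curve $\alpha(s)$ is twice differentiable. Put $u=\alpha'$ and $a=\alpha''$. A \df{clock} is an observer whose world-line does not meet that of $k$. We denote its life-curve by $\beta(t)$ and put $U=\beta'$. Reversing the time axis or the parameter $t$ if necessary, we assume that $u$ and $U$ point to the future.

Let $p$ be a point off the world-line of $k$, and let $w(s)=p-\alpha(s)$. The \df{window} of $p$ is the set of those $s$ for which $w(s)$ is not timelike. On the window there are unique decompositions
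\begin{equation}\label{eq-dec}
w=Tu+Rn,\qquad a=gn+a_\perp ,
\end{equation}
where $R>0$, $n\cdot n=-1$, $n\cdot u=0$, and $a_\perp$ is orthogonal to $u$ and $n$. Thus $T$, $R$ and $n$ are the time, distance and direction of $p$ in the momentary rest frame of $k$. The \df{longitudinal acceleration} $g$ is the component of $a$ towards $p$. The \df{transverse acceleration} is $q=\|a_\perp\|$.

We say that a clock is
\begin{itemize}
\item \df{behind} $k$ iff $g<0$,
\item \df{$\kappa$-ahead} of $k$ iff $g>0$ and $q\le\kappa g$,
\item \df{not too far behind} $k$ iff $1+Rg>0$,
\end{itemize}
in each case throughout the window of every point of the clock. So a clock is behind $k$ when its direction makes an obtuse angle with the acceleration. It is $\kappa$-ahead when this angle is at most $\arctan\kappa$.

The pilot has four ways to date $p$:
\begin{itemize}
\item $s_-$ is the time when $k$ sends a photon to $p$;
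\item $s_+$ is the time when $k$ receives a photon from $p$;
\item $s_r=(s_-+s_+)/2$ is the radar time of $p$;
\item $s_\mu$ is the time when $T=0$.
\end{itemize}
Any of these may be undefined. Whenever $s_\mu$ is used, we assume $1+Rg>0$ on the window, which makes $s_\mu$ unique. Equality of the values of $s_r$, $s_+$ or $s_\mu$ is radar, photon or Minkowski simultaneity, as used in \cite[\S 4]{MNS}. The directions of the two photons are
\[
\ell_-=(u+n)(s_-),\qquad \ell_+=(u-n)(s_+).
\]

Taking $p=\beta(t)$ turns the four dates into \df{timing functions} of $t$. A clock is \df{slow by} a timing function $f$ iff $|t-\bar t|<|f(t)-f(\bar t)|$ for all distinct $t,\bar t$ in the domain of $f$. It is \df{fast by} $f$ iff the opposite strict inequality holds. Its \df{rate by} $f$ is $1/f'(t)$.

A \df{radar clock} is a clock along which $s_+-s_-$ is defined and constant. It is \df{steady} iff $U$ lies in the span of $\ell_-$ and $\ell_+$. This means that, in its own frame, it returns the pilot's pulses straight back.

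A \df{Minkowski clock} is a clock that is not too far behind $k$ and along which $R(s_\mu)$ is defined and constant. It is \df{steady} iff $U=u(s_\mu)$. This means that it belongs to the pilot's rigid non-rotating frame.

All these notions are first-order definable. In a coplanar spaceship, all radar and Minkowski clocks are steady and $q=0$.

\begin{thm}\label{thm-rear}
Assume $\ax{AccRel}_d$. Let clock $b$ be behind $k$.
\begin{enumerate}
\item However $b$ moves, it is slow by $s_r$. If it is not too far behind, it is also slow by $s_\mu$.
\item If $b$ is a radar clock or a Minkowski clock, steady or not, it is slow by $s_-$ and by $s_+$.
\end{enumerate}
\end{thm}

For a positive rational $\kappa$, let us formulate the statement for front clocks.
\begin{description}
\item[$\ax{GTD}_\kappa$] For every pilot, each steady radar clock that is $\kappa$-ahead is fast by $s_r$, $s_-$ and $s_+$; and each steady Minkowski clock that is $\kappa$-ahead is fast by $s_\mu$, $s_-$ and $s_+$.
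\end{description}
With the Gudermannian function $\gd X=\arctan(\sinh X)$, define the real number
\begin{equation}\label{eq-kappa}
\kappa_*=\min_{X>0}\frac{\arcosh(e^X)}{\gd X}.
\end{equation}
The minimum exists because the quotient tends to infinity at both ends. Lemma~\ref{lem-num} shows that $1.896<\kappa_*<1.897$, so $\arctan\kappa_*\approx62.2^\circ$.

\begin{thm}\label{thm-front}
Let $\kappa$ be a positive rational.
\begin{enumerate}
\item If $\kappa<\kappa_*$, then $\ax{AccRel}_d\vdash\ax{GTD}_\kappa$.
\item If $\kappa>\kappa_*$, then $\ax{GTD}_\kappa$ fails in a model of $\ax{AccRel}_d$ with $\Q=\RR$ and smooth life-curves. In this model, a steady radar clock that is $\kappa$-ahead is slow by $s_r$, $s_-$ and $s_+$, and a steady Minkowski clock that is $\kappa$-ahead is slow by $s_+$.
\end{enumerate}
\end{thm}

Comparing two clocks through the pilot's time gives GTD for spaceships that turn.

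\begin{cor}\label{cor-ship}
Assume $\ax{AccRel}_d$, and let $\kappa<\kappa_*$ be a positive rational. Let $b$ and $c$ both be radar clocks (both be Minkowski clocks). Suppose that $b$ is behind $k$, and that $c$ is steady and $\kappa$-ahead of $k$. Then $b$ runs slower than $c$ as seen by $k$ by radar (by Minkowski simultaneity) and by photons. The same is seen by $b$ and by $c$ when $k$ relays photons between them.
\end{cor}

In a coplanar ship with $k$ between $b$ and $c$, every photon between $b$ and $c$ passes through $k$. So the coplanar case of the corollary is Theorems~3.4 and~3.5 of \cite{MNS} for this order of the observers.

For the quantitative results, put
\[
\begin{gathered}
\chi=-\frac TR,\qquad \omega=q\sqrt{1-\chi^2},\\
N(p)=\sqrt{\frac{2}{\ell_-\cdot\ell_+}},\qquad M(p)=\frac1{\ell_+\cdot u(s_\mu)} .
\end{gathered}
\]
By Lemma~\ref{lem-rate}, a radar clock at $p$ has rate at most $N(p)$, with equality if it is steady. A steady Minkowski clock has rate $M(p)$ by $s_+$. Exponentials and integrals need not exist in a model of \ax{AccRel}, so we first state the bounds with comparison functions.

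\begin{thm}\label{thm-bounds}
Assume $\ax{AccRel}_d$, and let $s_-$ and $s_+$ be defined at $p$. Let $E$ and $H$ be positive definable differentiable functions on $[s_-,s_+]$, and let $\rho=H(s_+)/H(s_-)$.
\begin{enumerate}
\item If $E'\ge gE$, then $N(p)^2\le \dfrac{E(s_+)}{E(s_-)}$.
\item If $E'\le gE$ and $H'\ge\omega H$, then $N(p)^2\ge\dfrac{E(s_+)}{E(s_-)}\,\dfrac{4\rho}{(1+\rho)^2}$.
\end{enumerate}
\end{thm}

\begin{rem}
Let a ship lie in the plane of the first two axes, with acceleration in the positive direction. Then $E_0=u_1+u_2$ is increasing. Take $H=1$, and $E=E_0$ in front of the pilot or $E=1/E_0$ behind. The two bounds coincide and give $N^2=E_0(s_r+r)/E_0(s_r-r)$, where $r$ is the signed radar distance. This is strictly increasing in $r$. So Theorem~\ref{thm-bounds} contains \cite[Thm.~3.4(1)]{MNS} for every order of the observers.
\end{rem}

\begin{thm}\label{thm-real}
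Let $\Q=\RR$, let $a$ be continuous, and let $s_\pm$ be defined at $p$. Put $\Phi=\frac12\int_{s_-}^{s_+}g$ and $\Omega=\frac12\int_{s_-}^{s_+}\omega$.
\begin{enumerate}
\item We have $e^\Phi/\cosh\Omega\le N(p)\le e^\Phi$. The upper bound is attained iff $q=0$ on $[s_-,s_+]$.
\item If $g>0$ and $q\le\kappa g$ on $[s_-,s_+]$, where $\kappa>0$, then
\[
N(p)>\frac{e^\Phi}{\cosh(\kappa\gd\Phi)} .
\]
\item The bound in (2) is optimal. For all $\kappa,\Phi_0>0$ there are smooth examples with $q=\kappa g>0$ in which $\Phi\to\Phi_0$ and $N(p)\to e^{\Phi_0}/\cosh(\kappa\gd\Phi_0)$.
\end{enumerate}
The same statements hold for $M(p)$ on the interval $[s_\mu,s_+]$, with $\Phi=\int_{s_\mu}^{s_+}g$ and $\Omega=\int_{s_\mu}^{s_+}\omega$.
\end{thm}

\begin{rem}
For every $\kappa$, the bound in (2) exceeds $1$ when $\Phi$ is small. So fast clocks occur at every acute angle, and the right angle in Theorem~\ref{thm-rear} cannot be lowered. The bound also exceeds $1$ when $\Phi$ is large, since $\gd\Phi<\pi/2$. Thus GTD can fail only at intermediate values of $\Phi$.
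\end{rem}

\section{Proofs of the Theorems}

Until the proof of Theorem~\ref{thm-real}, we work in an arbitrary model of $\ax{AccRel}_d$. All functions that occur are definable. By (F4), a continuous one is nondecreasing on an interval if its derivative is nonnegative in the interior. The results of this section about $\alpha$ and $p$ apply to every definable twice differentiable curve with future unit timelike derivative, whether or not it is a life-curve.

By (F3) and the triangle inequality, the functions
\[
F_\pm=w_\tau\pm|w_\sigma|
\]
are strictly decreasing in $s$. If $p=\beta(t)$, they are strictly increasing in $t$. Their zeros are $s_\pm$. The window is the connected set where $F_-\le0\le F_+$. Before it we have $w\cdot u>0$, and after it $w\cdot u<0$.

On the window, put
\[
x=R+T,\qquad y=R-T.
\]
These are nonnegative; $x$ vanishes only at $s_+$, and $y$ only at $s_-$. Also $\chi(s_\pm)=\pm1$ and $\omega=q\sqrt{xy}/R$.

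\begin{lem}\label{lem-frame}
On the window of $p$,
\begin{gather}
T'=-1-Rg,\qquad R'=-Tg,\qquad n'=gu-\tfrac TR\,a_\perp,\label{eq-TR}\\
x'=-1-gx,\qquad y'=1+gy,\qquad \chi'=\tfrac1R+(1-\chi^2)g,\label{eq-xy}\\
(u+n)'=g(u+n)+\tfrac yR\,a_\perp,\qquad (u-n)'=-g(u-n)+\tfrac xR\,a_\perp.\label{eq-null}
\end{gather}
\end{lem}

\begin{proof}
We have $w'=-u$. Differentiating $T=w\cdot u$ gives $T'=-1+w\cdot a=-1-Rg$. Differentiating $R^2=T^2-w\cdot w$ gives $RR'=TT'+T=-TRg$. Substituting these into the derivative of $w=Tu+Rn$ gives $Rn'=Rgu-Ta_\perp$. Equations \eqref{eq-xy} and \eqref{eq-null} follow from \eqref{eq-TR} and \eqref{eq-dec}.
\end{proof}

\begin{rem}
In \cite{MNS}, a clock behind $k$ at Minkowski distance $r$ is required to satisfy $r\|a\|<1$ at all times. This implies our condition $1+Rg>0$. Indeed, start at a time when $T=0$ and $R=r$. While $T\le0$, equation \eqref{eq-TR} shows that $R$ does not increase, so $T'<0$. Hence $T$ cannot return to $0$, and $R\le r$ on the later part of the window. The earlier part is symmetric.
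\end{rem}

\begin{lem}\label{lem-rate}
The timing functions have connected domains. Moreover:
\begin{enumerate}
\item $s_\pm'=\ell_\pm\cdot U>0$, and $s_\mu'=(U\cdot u)/(1+Rg)$, evaluated at $s_\mu$.
\item $s_-'s_+'=\gamma^2/N^2$, where $\gamma\ge1$, and $\gamma=1$ iff $U$ is in the span of $\ell_-$ and $\ell_+$. For a radar clock, $s'_-=s'_+=s'_r=\gamma/N$.
\item For a Minkowski clock, $s_+'\ge|\ell_+\cdot n(s_\mu)|$. If it is steady, $s_+'=1/M$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem-imp} to $F_\pm$. At a zero, $dF_\pm=(w\cdot dw)/w_\tau$ and $w=T\ell_\pm$. Hence $s_\pm'=(w\cdot U)/(w\cdot u)=\ell_\pm\cdot U$.

Next apply Lemma~\ref{lem-imp} to $(\beta(t)-\alpha(s))\cdot u(s)$. Its $t$-derivative is $U\cdot u>0$. As a function of $s$, it is positive before the window, negative after it, and has derivative $-(1+Rg)<0$ on it. This proves (1) and the claim about domains.

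The timelike chord $\alpha(s_+)-\alpha(s_-)$ is a combination of $\ell_-$ and $\ell_+$, so these span a timelike plane. Let $U_\parallel$ be the orthogonal projection of $U$ to this plane, and let $\gamma^2=U_\parallel\cdot U_\parallel=1+\|U-U_\parallel\|^2$. Expanding $U_\parallel$ in the basis $\ell_\pm$ gives
\[
\gamma^2=\frac{2(\ell_-\cdot U)(\ell_+\cdot U)}{\ell_-\cdot\ell_+}.
\]
This proves (2).

For a Minkowski clock, $w\cdot w$ is constant at $s=s_\mu(t)$, and $w\cdot u=0$ there. Differentiation gives $n\cdot U=0$. The vector $\ell_++(\ell_+\cdot n)n$ points to the future and has square $(\ell_+\cdot n)^2$. Its product with $U$ is $\ell_+\cdot U$. The reverse Cauchy--Schwarz inequality gives the first claim of (3), and the second follows from (1).
\end{proof}

The main tool is to follow the fixed vector $\ell_+$ in the moving frame of the pilot. Suppose that $s_+$ is defined. On the window, put
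\[
A=\tfrac12\,\ell_+\cdot(u+n),\qquad B=\tfrac12\,\ell_+\cdot(u-n),\qquad D=\frac{\ell_+\cdot w}{x},
\]
with $D(s_+)=1$.

\begin{lem}\label{lem-photon}
The functions $A$ and $D$ are continuous, $0<D\le A$, and $A(s_+)=1$. Hence $\zeta=\sqrt{1-D/A}$ is continuous, $0\le\zeta<1$, and $\zeta(s_+)=0$. For $s<s_+$,
\begin{gather}
D'=gD-\frac{2RB}{x^2}\le gD,\label{eq-D}\\
|A'/A-g|\le\zeta\omega,\label{eq-A}\\
\frac{-2\zeta'}{1-\zeta^2}\le\omega\quad\text{wherever }\zeta>0.\label{eq-zeta}
\end{gather}
Also $A(s_-)=D(s_-)=N^{-2}$ and $D(s_\mu)=\ell_+\cdot n(s_\mu)$, when these are defined.
\end{lem}

\begin{proof}
Write $\ell_+=A(u-n)+B(u+n)+Z$, with $Z$ orthogonal to $u$ and $n$. Since $\ell_+$ is future lightlike, $A,B\ge0$ and $\|Z\|^2=4AB$. Clearly $A(s_+)=1$ and $B(s_+)=0$.

We have $\ell_+\cdot w=Ax-By$. This function has derivative $-\ell_+\cdot u=-(A+B)<0$ and vanishes at $s_+$. So $0<D=A-By/x\le A$ for $s<s_+$. At $s_+$, both $\ell_+\cdot w$ and $x$ vanish with derivative $-1$. Thus $D$ is continuous there.

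By \eqref{eq-xy},
\[
D'=\frac{-(A+B)+D(1+gx)}{x}=gD-\frac{B(x+y)}{x^2},
\]
which is \eqref{eq-D}. By \eqref{eq-null}, $A'=gA+\frac{y}{2R}\,Z\cdot a_\perp$. Since $\zeta^2=By/(Ax)$, the Cauchy--Schwarz inequality gives
\[
|A'/A-g|\le \frac yR\sqrt{\frac BA}\;q=\zeta\omega .
\]
Differentiating $1-\zeta^2=D/A$, we get
\[
\frac{-2\zeta\zeta'}{1-\zeta^2}=\frac{D'}D-\frac{A'}A\le g-\frac{A'}A\le\zeta\omega,
\]
which gives \eqref{eq-zeta}. The last claims hold because $y=0$ at $s_-$, and $w=xn$ at $s_\mu$.
\end{proof}

Two symmetries shorten the proofs. The first is \df{time reversal}, which replaces $\alpha(s)$ by $-\alpha(-s)$ and $\beta(t)$ by $-\beta(-t)$. It preserves $g$, $q$, $R$ and steadiness, and it exchanges the roles of $s_-$ and $s_+$. The second reduces $M$ to $N$.

\begin{lem}\label{lem-fold}
Let $s_\mu$ and $s_+$ be defined at $p$. Then $\alpha|_{[s_\mu,s_+]}$ extends to a definable twice differentiable curve $\tilde\alpha$ on $[2s_\mu-s_+,s_+]$, with future unit timelike derivative, such that:
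\begin{itemize}
\item the window of $p$ is the whole domain of $\tilde\alpha$;
\item $g$, $q$ and $\omega$ are symmetric about $s_\mu$;
\item $N(p)$ for $\tilde\alpha$ equals $M(p)$ for $\alpha$.
\end{itemize}
If $a$ is continuous, so is $\tilde\alpha''$.
\end{lem}

\begin{proof}
Translate so that $s_\mu=0$ and $\alpha(0)=0$. Let $u_0=u(0)$ and $LX=X-2(X\cdot u_0)u_0$. Put $\tilde\alpha(-s)=L\alpha(s)$ for $0\le s\le s_+$. Since $-Lu_0=u_0$ and $La(0)=a(0)$, the first two derivatives match at $0$.

The isometry $L$ fixes $p$. So at $-s$ the vectors $w,u,n,a$ of $\tilde\alpha$ are $Lw,-Lu,Ln,La$, taken at $s$. This gives the first two claims, and $\tilde\ell_-=-L\ell_+$. Hence $\tilde\ell_-\cdot\ell_+=2(\ell_+\cdot u_0)^2$, which is the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rear}]
Since $g<0$, equation \eqref{eq-D} gives $D'<0$. So $D(s)>1$ for all $s<s_+$ in the window. In particular $N<1$. By Lemma~\ref{lem-rate},
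\[
s_r'\ge\sqrt{s'_-s'_+}\ge \frac1N>1,\qquad s'_\mu\ge\frac1{1+Rg}>1 .
\]
For a radar clock, $s'_\pm=s_r'>1$. For a Minkowski clock, $s_+'\ge D(s_\mu)>1$, and $s'_->1$ by time reversal. The mean value theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bounds}]
Under the hypothesis of (1), $D/E$ is nonincreasing by \eqref{eq-D}. Hence $N^{-2}/E(s_-)\ge1/E(s_+)$.

For (2), let $K(s)=H(s_+)/H(s)$. Then $-K'/K\ge\omega$, $K\ge1$, $K(s_+)=1$ and $K(s_-)=\rho$. We claim that
\begin{equation}\label{eq-barrier}
\frac{1+\zeta}{1-\zeta}\le K .
\end{equation}
This is clear where $\zeta=0$. If $\zeta(s_1)>0$, let $s_2$ be the first zero of $\zeta$ after $s_1$, which exists by \ax{IND}. By \eqref{eq-zeta}, $(1+\zeta)/((1-\zeta)K)$ is nondecreasing on $[s_1,s_2]$. Its value at $s_2$ is at most $1$. This proves \eqref{eq-barrier}.

Thus $\zeta\le(K-1)/(K+1)$, and \eqref{eq-A} gives
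\[
\frac{A'}{A}\ge\frac{E'}{E}+\frac{K-1}{K+1}\,\frac{K'}{K}.
\]
This says that $AK/(E(K+1)^2)$ is nondecreasing. Comparing its values at $s_-$ and $s_+$ proves (2).
\end{proof}

The next proposition is the core of Theorem~\ref{thm-front}(1). It cannot simply be read off from Theorem~\ref{thm-real}, because the integrals $\Phi$ and $\Omega$ need not be definable. We replace them by finitely many polynomials.

\begin{prop}\label{prop-cone}
Let $\kappa<\kappa_*$ be a positive rational. If $s_\pm$ are defined at $p$, and $g>0$ and $q\le\kappa g$ on $[s_-,s_+]$, then $N(p)>1$.
\end{prop}

\begin{proof}
We must show that $A(s_-)<1$. Take $z_0<\dots<z_j=1$, $P_i$ and $S_i$ from Lemma~\ref{lem-poly}. Let $i$ be the least index such that $\zeta\le z_i$ on the whole window. By hypothesis,
\begin{equation}\label{eq-cone}
\omega\le\kappa g\sqrt{1-\chi^2}.
\end{equation}
If $i=0$, then \eqref{eq-A} gives $A'/A\ge(1-\kappa z_0)g>0$. So $A(s_-)<A(s_+)=1$.

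Let $i\ge1$, and put $Y=A\,S_i(\chi)$. By \eqref{eq-xy}, $\chi'\ge(1-\chi^2)g$. So \eqref{eq-A}, Lemma~\ref{lem-poly}(b) and \eqref{eq-cone} give
\begin{equation}\label{eq-Y}
\frac{Y'}Y\ge g-\zeta\omega+\big(\kappa z_i\sqrt{1-\chi^2}-1\big)g\ge(z_i-\zeta)\omega\ge0 .
\end{equation}
Thus $Y$ is nondecreasing on the window.

Somewhere $\zeta>z_{i-1}$, while $\zeta(s_+)=0$. By \ax{IND} and Bolzano's theorem, there are $s_1<s_2$ with $\zeta(s_1)=z_{i-1}$, $\zeta(s_2)=0$, and $0<\zeta<z_{i-1}$ between them. On $(s_1,s_2)$ we have
\[
-\frac{P_i'(\zeta)}{P_i(\zeta)}\,\zeta'\le(z_i-\zeta)\omega .
\]
Indeed, where $\zeta'\ge0$ the left side is nonpositive. Where $\zeta'<0$, use Lemma~\ref{lem-poly}(a) and \eqref{eq-zeta}. Together with \eqref{eq-Y}, this shows that $Y P_i(\zeta)$ is nondecreasing on $[s_1,s_2]$. Therefore
\[
\begin{split}
S_i(1)=Y(s_+)\ge Y(s_2)&\ge Y(s_1)\frac{P_i(z_{i-1})}{P_i(0)}\\
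&\ge A(s_-)\,S_i(-1)\frac{P_i(z_{i-1})}{P_i(0)} .
\end{split}
\]
By Lemma~\ref{lem-poly}(c), $A(s_-)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-front}(1)]
For a steady radar clock, $s'_-=s'_+=s'_r=1/N<1$ by Proposition~\ref{prop-cone}. For a steady Minkowski clock, $s_\mu'=1/(1+Rg)<1$. Also $s'_+=1/M<1$, by Proposition~\ref{prop-cone} applied to the curve of Lemma~\ref{lem-fold}. Time reversal gives $s_-'<1$.

All these derivatives are positive, so the mean value theorem shows that the clocks are fast. Thus $\ax{GTD}_\kappa$ holds in every model, and it is provable by the completeness theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ship}]
Each of the listed methods matches two readings of $b$ and two readings of $c$ with the same two readings of $k$, through timing functions. By Theorems~\ref{thm-rear} and~\ref{thm-front}(1), the three elapsed times satisfy $|\Delta t_b|<|\Delta s|<|\Delta t_c|$.
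\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-real}]
Over $\RR$, the preceding arguments need no definability assumption. By Lemma~\ref{lem-fold}, statements (1) and (2) for $M$ follow from those for $N$.

For (1), take $E=\exp\int g$ and $H=\exp\int\omega$ in Theorem~\ref{thm-bounds}. If $q=0$, the two bounds coincide. Conversely, if $N=e^\Phi$, then $B=0$ by \eqref{eq-D}. So $\ell_+=A(u-n)$, and $u-n$ has constant direction. Now \eqref{eq-null} and continuity give $a_\perp=0$.

For (2), put $\lambda=\cosh\Phi$, and use $\varphi_\lambda$ and $I$ from Section~\ref{sec-an}. By \eqref{eq-cone} and \eqref{eq-xy},
\[
\frac{\lambda\omega}\kappa\le \lambda g\sqrt{1-\chi^2}\le g+\varphi_\lambda(\chi)\chi' .
\]
The last inequality is strict near $\chi=0$. Integrating and using \eqref{eq-I}, we get $2\lambda\Omega/\kappa<2\Phi+I(\lambda)=2\lambda\gd\Phi$. So $\Omega<\kappa\gd\Phi$, and (2) follows from (1).

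For (3), we construct a short burst of acceleration at a constant angle to the direction of $p$. For $\varepsilon>0$, let
\[
\begin{gathered}
G(s)=\Phi_0\tanh(s/\varepsilon),\qquad g=G',\qquad q=\kappa g,\\
x=e^{-G}\Big(1-\int_0^se^{G}\Big),\qquad y=e^{G}\Big(1+\int_0^se^{-G}\Big).
\end{gathered}
\]
Then $x$ and $y$ satisfy \eqref{eq-xy}. They have unique zeros $s_+\ge e^{-\Phi_0}$ and $s_-\le-e^{-\Phi_0}$, respectively. Put $R=(x+y)/2$ and $T=(x-y)/2$. On an open interval containing $[s_-,s_+]$ we have $R>0$. There we solve the linear system
\[
u'=gn+qv,\qquad n'=gu-\tfrac TR\,qv,\qquad v'=qu+\tfrac TR\,qn ,
\]
starting from the first three standard basis vectors. This is where $d\ge3$ is needed. The system preserves orthonormality. The curve $\alpha=p-Tu-Rn$ satisfies $\alpha'=u$. So our $T,R,n,g,q$ are those of \eqref{eq-dec}, and $s_\mu=0$.

Write $\ell_+=A(u-n)+B(u+n)+Cv$, and use $G$ as the independent variable. Then
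\[
\frac{dA}{dG}=A-\frac{\kappa y}{2R}C,\qquad
\frac{dB}{dG}=-B-\frac{\kappa x}{2R}C,\qquad
\frac{dC}{dG}=-\kappa\,\frac{Ax+By}{R},
\]
with $(A,B,C)=(1,0,0)$ at $G(s_+)$.

Let $\varepsilon\to0$. Then $G(s_\pm)\to\pm\Phi_0$, so $\Phi\to\Phi_0$ in both the radar and the Minkowski case. For fixed $G\in(-\Phi_0,\Phi_0)$, the corresponding $s$ tends to $0$. Hence $x/R\to e^{-G}\sech G$ and $y/R\to e^{G}\sech G$. These coefficients stay in $[0,2]$. By dominated convergence and Gronwall's inequality, the solutions converge uniformly to the solution of the limiting system. With $V=\kappa(\gd\Phi_0-\gd G)$, substitution shows that this solution is
\[
A=e^{G-\Phi_0}\cosh^2\frac V2,\qquad B=e^{-G-\Phi_0}\sinh^2\frac V2,\qquad C=e^{-\Phi_0}\sinh V .
\]
Evaluating it at $G=-\Phi_0$ and at $G=0$ gives
\[
\begin{gathered}
N^{-2}=A(s_-)\to e^{-2\Phi_0}\cosh^2(\kappa\gd\Phi_0),\\
M^{-1}=(A+B)(s_\mu)\to e^{-\Phi_0}\cosh(\kappa\gd\Phi_0).
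\end{gathered}
\]
This proves (3) for both $N$ and $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-front}(2)]
Choose $\kappa_0\in(\kappa_*,\kappa)$, and let $\Phi_0$ be a minimizer in \eqref{eq-kappa}. Then $e^{\Phi_0}<\cosh(\kappa_0\gd\Phi_0)$. The preceding construction gives a smooth curve $\alpha$ and a point $p$ with $q=\kappa_0g>0$ on the window, $N(p)<1$ and $M(p)<1$.

By the implicit function theorem, $s_\pm$, $s_\mu$ and $\ell_\pm$ are smooth near $p$. By compactness of the window, the inequalities $g>0$, $q<\kappa g$, $N<1$ and $M<1$ persist near $p$. Take short integral curves through $p$ of the two unit timelike fields
\[
\frac{\ell_-+\ell_+}{\sqrt{2\,\ell_-\cdot\ell_+}}\qquad\text{and}\qquad u(s_\mu).
\]
Along the first, $s_-'=s_+'$ by Lemma~\ref{lem-rate}(1). Along the second, $w\cdot w$ at $s_\mu$ is constant, because $w\cdot u=0$ there. So these curves describe a steady radar clock and a steady Minkowski clock. Both are $\kappa$-ahead, and their rates are $N<1$ and $M<1$.

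It remains to build a model over $\RR$. Take one photon for each lightlike line. Take one inertial observer for each Poincar\'e transformation $\Pi$, with the image of the time axis under $\Pi$ as its world-line. Add one observer for each of our three curves. The event at a point of $\RR^d$ is the set of bodies whose world-lines contain that point.

The inertial observer of $\Pi$ finds at $X$ the event at $\Pi X$. The observer of a curve $\delta$ finds at $(t,0,\dots,0)$ the event at $\delta(t)$, for $t$ in the domain of $\delta$, and finds nothing elsewhere. For \ax{AxAcc} at $\delta(t)$, choose $\Pi$ that maps $(t,0,\dots,0)$ to $\delta(t)$ and whose linear part maps $(1,0,\dots,0)$ to $\delta'(t)$. For an inertial observer, choose the observer itself. \ax{IND} holds because $\Q=\RR$. The other axioms are immediate from the construction.
\end{proof}

\section{Lemmas from analysis}\label{sec-an}

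\begin{lem}\label{lem-imp}
Assume \ax{IND}. Let $F(t,s)$ be definable and continuous on a product of two connected sets, and strictly increasing in $t$. Suppose that whenever $F(t,s)=0$, the sign of $F(t,\bar s)$ is that of $s-\bar s$ for all $\bar s$. Then the zero set of $F$ is the graph of a continuous function $f$ with connected domain. If this domain has more than one point, then $f'=-\partial_tF/\partial_sF$ wherever $F$ is differentiable and $\partial_sF\ne0$.
\end{lem}

\begin{proof}
The sign condition makes $f$ a function. If $t_1<t<t_2$ and $f$ is defined at $t_1$ and $t_2$, then $F(t,f(t_1))>0>F(t,f(t_2))$. So $f(t)$ is defined, by Bolzano's theorem.

If $s<f(t)$, then $F(\bar t,s)>0$ for $\bar t$ near $t$, and hence $f(\bar t)>s$. The same argument from above proves continuity. Finally,
\[
0=\partial_tF\,\Delta t+\partial_sF\,\Delta f+o(|\Delta t|+|\Delta f|)
\]
first gives $\Delta f=O(\Delta t)$, and then the formula for $f'$.
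\end{proof}

For $\lambda>0$ and $|\chi|<1$, let
\[
\varphi_\lambda(\chi)=\frac{\max\{\lambda\sqrt{1-\chi^2}-1,\,0\}}{1-\chi^2},
\]
and let $\varphi_\lambda(\pm1)=0$. This function is continuous on $[-1,1]$. Over the reals, put $I(\lambda)=\int_{-1}^1\varphi_\lambda$. Then $I(\lambda)=0$ for $\lambda\le1$. For $X>0$, the substitution $\chi=\tanh\eta$ gives
\begin{equation}\label{eq-I}
I(\cosh X)=\int_{-X}^X(\cosh X\sech\eta-1)\,d\eta=2(\cosh X\gd X-X).
\end{equation}

\begin{lem}\label{lem-poly}
Let $\kappa<\kappa_*$ be a positive rational. There are rationals $0<z_0<\dots<z_j=1$ with $\kappa z_0<1$, and polynomials $P_i,S_i$ with rational coefficients for $1\le i\le j$, such that the following hold in every real closed field:
\begin{itemize}
\item[(a)] $P_i(\zeta)>0$ and $0\le \dfrac{P_i'(\zeta)}{P_i(\zeta)}\le\dfrac{2(z_i-\zeta)}{1-\zeta^2}$ for $\zeta\in[0,z_{i-1}]$;
\item[(b)] $S_i>0$ and $S_i'/S_i\ge\varphi_{\kappa z_i}$ on $[-1,1]$;
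\item[(c)] $P_i(z_{i-1})/P_i(0)>S_i(1)/S_i(-1)$.
\end{itemize}
\end{lem}

\begin{proof}
For fixed rational data, (a)--(c) are sentences in the language of ordered fields. By Tarski's theorem \cite{Tarski}, such a sentence holds in every real closed field if it holds in $\RR$. So we work in $\RR$.

For $0\le z\le1$, let
\[
J(z)=\int_0^z\frac{2(z-\zeta)}{1-\zeta^2}\,d\zeta=(1+z)\log(1+z)+(1-z)\log(1-z),
\]
with $0\log0=0$. This function is continuous. The substitution $\zeta=\tanh(h/2)$ shows that
\begin{equation}\label{eq-J}
\begin{split}
J(z)&=\sup_{h\ge0}\int_0^h\Big(z-\tanh\frac{\bar h}2\Big)d\bar h\\
&=\sup_{h\ge0}\Big(zh-2\log\cosh\frac h2\Big).
\end{split}
\end{equation}

We claim that $J(z)>I(\kappa z)$ for $0<z\le1$. If $\kappa z\le1$, the right side is $0$. Otherwise write $\kappa z=\cosh X$ with $X>0$, and take $h=2\kappa\gd X$ in \eqref{eq-J}. By \eqref{eq-I},
\[
J(z)-I(\kappa z)\ge2X-2\log\cosh(\kappa\gd X)>0,
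\]
because $\kappa<\kappa_*$. This proves the claim.

Fix a positive rational $z_0<\min\{1,1/\kappa\}$. On $[z_0,1]$, the continuous function $J(z)-I(\kappa z)$ has a positive minimum. So a sufficiently fine rational partition satisfies $J(z_{i-1})>I(\kappa z_i)$ for all $i$.

Choose $\bar z\in(z_{i-1},z_i)$ and a small $\varepsilon>0$. The functions
\[
\exp\int_0^\zeta\frac{2(\bar z-\xi)}{1-\xi^2}\,d\xi\qquad\text{and}\qquad\exp\int_{-1}^\chi\big(\varphi_{\kappa z_i}(\xi)+\varepsilon\big)\,d\xi
\]
satisfy (a)--(c) with strict inequalities. By the Weierstrass theorem, they can be approximated in the $C^1$ norm, on their compact domains, by polynomials with rational coefficients. Close enough approximations keep the strict inequalities.
\end{proof}

The last lemma locates $\kappa_*$. No other proof depends on it.

\begin{lem}\label{lem-num}
We have $1.896<\kappa_*<1.897$.
\end{lem}

\begin{proof}
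Let $\sinh X=3/2$ and $\theta_0=\gd X$. Then $\theta_0=0.982793\ldots$ and $\arcosh e^X=1.864161\ldots$. Their quotient in \eqref{eq-kappa} is below $1.897$.

Now let $\kappa=1.896$. We must show that $\Lambda(\theta)=\gd^{-1}\theta-\log\cosh\kappa\theta$ is positive on $(0,\pi/2)$. The convex function $\log\cosh\kappa\theta-\theta$ vanishes at $0$ and is negative at $0.69$. Since $\gd^{-1}\theta>\theta$, this settles the interval $(0,0.69]$.

On $[0.69,\pi/2)$, the function $\Lambda''=\sec\theta\tan\theta-\kappa^2\sech^2\kappa\theta$ is increasing and exceeds $0.15$. Also $\Lambda(\theta_0)>0.0007$ and $|\Lambda'(\theta_0)|<0.005$. By Taylor's theorem, $\Lambda>0.0007-0.005^2/0.3>0$ there.
\end{proof}

\section{Concluding remarks}

The axioms of \ax{AccRel} suffice for GTD in spaceships that turn. The slowing of rear clocks needs nothing in place of coplanarity. The speeding up of front clocks needs two things.

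The first is a restriction on sideways motion. Without one, the factor $\gamma$ in Lemma~\ref{lem-rate} can be arbitrarily large. The second is a bound on the angle, and its optimal value is $\arctan\kappa_*$. Although $\kappa_*$ is defined by transcendental functions, no axiom about such functions is needed below the threshold.

For non-coplanar motion, we have not treated photons that travel directly between $b$ and $c$. Two radar clocks on the same side of the pilot are compared only through the bounds of Theorems~\ref{thm-bounds} and~\ref{thm-real}. Our angle is measured from the direction of the clock's events. Measuring it from an axis fixed in the ship leads to a different extremal problem, which we leave open.

\begin{thebibliography}{99}

\bibitem{Han} M.~Han, \emph{One motion--staticity sphere: proper time as a conditional mass response}, arXiv:2612.15474, 2026.

\bibitem{FOL} J.~X. Madar\'asz, I.~N\'emeti and G.~Sz\'ekely, \emph{First-order logic foundation of relativity theories}, arXiv:gr-qc/0604041, 2006.

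\bibitem{MNS} J.~X. Madar\'asz, I.~N\'emeti and G.~Sz\'ekely, \emph{A logical analysis of the time-warp effect of general relativity}, arXiv:0709.2521, 2007.

\bibitem{Min1} E.~Minguzzi, \emph{The Minkowski metric in non-inertial observer radar coordinates}, Am. J. Phys. \textbf{73} (2005), 1117--1121.

\bibitem{Min2} E.~Minguzzi, \emph{Towards a closed differential aging formula in special relativity}, arXiv:gr-qc/0611076, 2006.

\bibitem{MTW} C.~W. Misner, K.~S. Thorne and J.~A. Wheeler, \emph{Gravitation}, Freeman, San Francisco, 1973.

\bibitem{PV} M.~Pauri and M.~Vallisneri, \emph{M\"arzke--Wheeler coordinates for accelerated observers in special relativity}, Found. Phys. Lett. \textbf{13} (2000), 401--425.

\bibitem{thesis} G.~Sz\'ekely, \emph{First-order logic investigation of relativity theory with an emphasis on accelerated observers}, PhD thesis, E\"otv\"os Lor\'and University, 2009, arXiv:1005.0973.

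\bibitem{Tarski} A.~Tarski, \emph{A decision method for elementary algebra and geometry}, University of California Press, 1951.

\end{thebibliography}

\end{document}
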